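\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title{A sign argument for the multiplicative decomposition theorem for families of $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Voisin proved that, for a smooth projective family $\pi:\X\rightarrow B$ of $K3$ surfaces, the splitting of $R\pi_*\Q$ into its cohomology sheaves can be chosen to respect cup-product over a dense Zariski open set of $B$. We give a short proof of this theorem, including its complements on the diagonal and on line bundles. The main point is a new proof of the Beauville--Voisin relation for the small diagonal. The obstruction to this relation is a cubic expression in the transcendental projector, and inversion on a family of elliptic curves covering the surface shows that it equals its own opposite.
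\end{abstract}

Consider a smooth projective morphism $\pi:\X\rightarrow B$ of complex algebraic varieties. By a theorem of Deligne \cite{deligne}, there is an isomorphism
\begin{equation}\label{dec}
R\pi_*\Q\cong\bigoplus_i R^i\pi_*\Q[-i]
\end{equation}
in the derived category of sheaves of $\Q$-vector spaces on $B$, inducing the identity on cohomology sheaves. Such a decomposition is called {\it multiplicative} if it carries the cup-product
$$\mu:R\pi_*\Q\otimes R\pi_*\Q\rightarrow R\pi_*\Q$$
to the sum of the fiberwise products $R^i\pi_*\Q\otimes R^j\pi_*\Q\rightarrow R^{i+j}\pi_*\Q$.

Abelian schemes have multiplicative decompositions \cite{demu}, whereas some families of curves have none over any nonempty Zariski open set of the base \cite[Prop.~0.6]{voisin}. Our purpose is to give a simple proof of the following result, which is \cite[Thm.~0.7]{voisin}.

\begin{theo}\label{main} {\rm (Voisin 2012)} Let $\pi:\X\rightarrow B$ be a smooth projective family of $K3$ surfaces. One can choose a decomposition {\rm (\ref{dec})} over $B$ and a dense Zariski open set $B^0\subset B$ with the following properties, where $\X^0=\pi^{-1}(B^0)$.

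(i) Over $B^0$, the decomposition is multiplicative.

(ii) For the induced decomposition of $R(\pi,\pi)_*\Q$, the class of the relative diagonal lies in the summand $H^0(B^0,R^4(\pi,\pi)_*\Q)$ of $H^4(\X^0\times_{B^0}\X^0,\Q)$.

(iii) If $\mathcal{L}$ is an algebraic line bundle on $\X$, then, after replacing $B^0$ by a dense Zariski open subset, $c_1^{top}(\mathcal{L})_{\mid\X^0}$ lies in the summand $H^0(B^0,R^2\pi_*\Q)$ of $H^2(\X^0,\Q)$.
\end{theo}

There are two proofs in \cite{voisin}. The first gives (i) when the very general fiber has Picard number $1$. It studies the eigenvalues of self-correspondences obtained from multiplication by a large integer on elliptic curves covering the fibers. The second gives the whole statement, by a long computation with relative correspondences which starts from the relation below \cite[Prop.~3.2]{beauvoi}. All Chow groups in this paper have rational coefficients. We write $\Delta\subset S^3$ for the small diagonal, and $\Delta_{ij}$, $o_i$ for the pull-backs of the diagonal $\Delta_S\subset S^2$ and of a $0$-cycle $o$ from the factors indicated.

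\begin{theo}\label{small} {\rm (Beauville--Voisin 2004)} Let $S$ be a projective $K3$ surface, and let $o$ be the class of a point on a rational curve of $S$. Then, in $CH^4(S^3)$,
\begin{equation}\label{bv}
\Delta=\Delta_{12}\,o_3+\Delta_{13}\,o_2+\Delta_{23}\,o_1-o_1o_2-o_1o_3-o_2o_3.
\end{equation}
\end{theo}

This relation holds the geometric difficulty of Theorem \ref{main}, so we shall prove it rather than quote it. In \cite{beauvoi}, one reduces to Picard number $1$, proves a similar relation on the cube of an elliptic curve, spreads it over a family of such curves, and determines the error terms on the smooth and the singular fibers. Bazhov \cite{bazhov} gave another proof in Picard number $1$, using a projective embedding and the cohomology ring of a Hilbert scheme of points. Pandharipande and Yin \cite{payi} obtained a universal form of (\ref{bv}) from Getzler's relation and reduced Gromov--Witten theory. The passage from (\ref{bv}) to Theorem \ref{main}, (i) has also been placed in the general setting of multiplicative Chow--K\"unneth decompositions (see \cite[Prop.~8.14]{shenvial} and \cite[Thm.~8.3]{ftv}), where (\ref{bv}) remains an input.

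Our argument is the following. The difference of the two sides of (\ref{bv}) is a cubic expression $\Phi(T)$ in the transcendental projector $T$ of $S$. Pulling $T$ back to a generically finite cover of $S$ only multiplies $\Phi(T)$ by the degree. On a suitable cover fibered in elliptic curves, inversion changes the sign of the pull-back of $T$. Hence $\Phi(T)=-\Phi(T)$. This works for all Picard numbers at once, and needs no study of cycles on powers of elliptic curves or of singular fibers.

Several ingredients come from earlier work. The formulas (\ref{div}) below, and the elliptic curves with origin on a rational curve, are taken from \cite{beauvoi}, where inversion serves to symmetrize the error terms. The projector $T$ is that of Kahn, Murre and Pedrini \cite{kmp}. Proposition \ref{sign} is an analogue, with multiplier $-1$, of a step in the first proof of \cite[Sec.~2.2]{voisin}. Writing a modified diagonal as the push-forward of a product, and killing an odd product of anti-invariant cycles by a sign, are devices used by Voisin \cite{voisinmod} to prove O'Grady's conjecture on double covers (see also \cite{ogrady}, \cite{moyi}). The closest result is that of Xu \cite[Thm.~3.2]{xu}. It gives (\ref{bv}) for regular surfaces having an involution with $CH_0$-trivial quotient, provided the Picard group is spanned by curves whose points all have class $o$. A very general polarized $K3$ surface of degree $>2$ has no involution. What we add is that, once the diagonal is replaced by $T$, it is enough to find the sign on a cover, whose irregularity and Picard group play no role.

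Theorem \ref{small} is proved in Section \ref{secsmall}, and Theorem \ref{main} in Section \ref{secmain}. There we follow the plan of the second proof in \cite{voisin}, but we read (\ref{bv}) directly as a formula for $\mu$, which removes the computation with compositions of correspondences.

\section{Decomposition of the small diagonal}\label{secsmall}

Apart from the formalism of Chow groups and sheaves, we rely on two classical results, both of which also underlie the two proofs in \cite{voisin}. For the first, see \cite{momu} and \cite[Ch.~13]{huy}. Rational curves are irreducible and may be singular.

\begin{theo}\label{curves} {\rm (Bogomolov--Mumford)} Let $S$ be a complex projective $K3$ surface.

(a) Every ample divisor on $S$ is linearly equivalent to a sum of rational curves.

(b) There is a surjective morphism $\phi:\mathcal{E}\rightarrow S$, where $\mathcal{E}$ is a smooth projective surface fibered over a curve $C$, with general fiber a smooth connected curve of genus $1$.
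\end{theo}

The second is the spreading principle of \cite{blsr}; see \cite[Thm.~10.19]{voisinbook}.

\begin{theo}\label{spread} {\rm (Bloch--Srinivas)} Let $W\rightarrow Y$ be a smooth projective morphism of smooth complex varieties, and let $Z\in CH^k(W)$. If $Z_{\mid W_y}=0$ in $CH^k(W_y)$ for general $y\in Y$, then $Z$ vanishes in $CH^k(W_U)$ for some dense Zariski open set $U\subset Y$.
\end{theo}

\subsection{Rational curves and the transcendental projector}

Let $S$ be a projective $K3$ surface, and fix an ample divisor $H$ which is a sum of rational curves. Since $H$ is connected and meets every curve, all points on rational curves of $S$ have the same class $o\in CH_0(S)$. For $D,D'\in CH^1(S)$, with intersection number $(D,D')$, we have
\begin{equation}\label{div}
D\cdot D'=(D,D')\,o,\qquad \Delta_S\cdot pr_1^*D=D\times o+o\times D.
\end{equation}
Indeed, by Theorem \ref{curves}, (a) and linearity, we may assume that $D$ is a rational curve, with normalization $\nu:\mathbb{P}^1\rightarrow S$. The first formula then follows from $D\cdot D'=\nu_*\nu^*D'$. The second is the push-forward by $\nu\times\nu$ of the relation $\Delta_{\mathbb{P}^1}=\mathbb{P}^1\times pt+pt\times\mathbb{P}^1$.

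Choose a basis $(D_i)$ of $CH^1(S)={\rm NS}(S)_\Q$, and let $(D_i^\vee)$ be the dual basis for the intersection form. Define $N,T\in CH^2(S\times S)$ by
$$N=o\times S+\sum_i D_i\times D_i^\vee,\qquad T=\Delta_S-S\times o-N.$$
The cycle $T$ is invariant under exchange of the factors, and its restriction to $\{x\}\times S$ is $x-o$.

\begin{lemm}\label{kill} For $j=1,2$ and $D\in CH^1(S)$, we have $T\cdot pr_j^*D=0$ and $T\cdot pr_j^*o=0$.
\end{lemm}
{\bf Proof.} By symmetry we may take $j=1$. Then (\ref{div}) gives
$$T\cdot pr_1^*D=(D\times o+o\times D)-D\times o-\sum_i(D,D_i)\,o\times D_i^\vee=0.$$
The second equality follows, as $o$ is a multiple of $H^2$.
\cqfd

\subsection{Inversion on elliptic curves}

If $\Sigma$ is a smooth projective surface and $f:\Sigma\rightarrow S$ is a morphism, we put
$$T_f=(f\times\Id_S)^*T\in CH^2(\Sigma\times S).$$

\begin{prop}\label{sign} There are a smooth projective surface $\Sigma$ and two surjective morphisms $f,g:\Sigma\rightarrow S$ such that $T_g=-T_f$.
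\end{prop}
{\bf Proof.} Take $\phi:\mathcal{E}\rightarrow S$ as in Theorem \ref{curves}, (b). The general fiber of $\mathcal{E}\rightarrow C$ is not contracted by $\phi$, so it meets $\phi^{-1}(H)$. Thus some component of the curve $\phi^{-1}(H)$ dominates $C$. After base change to its normalization, followed by desingularization, we may assume that $\mathcal{E}\rightarrow C$ has a section which $\phi$ maps into $H$. We take this section as origin, and let $\iota$ be the birational involution $x\mapsto -x$ of $\mathcal{E}$. Choose a sequence of blow-ups $\tau:\Sigma\rightarrow\mathcal{E}$ such that $\iota\circ\tau$ is a morphism, and set
$$f=\phi\circ\tau,\qquad g=\phi\circ\iota\circ\tau.$$
On an elliptic curve, the divisor $[x]+[-x]$ is linearly equivalent to $2[0]$. Hence, for general $y\in\Sigma$,
$$f(y)+g(y)=2o\quad{\rm in}\ CH_0(S).$$
In other words, $Z:=T_f+T_g$ restricts to zero on $\{y\}\times S$.

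By Theorem \ref{spread} and the localization sequence, $Z$ is supported over a curve of $\Sigma$. It is therefore a sum of push-forwards of divisor classes on products $F\times S$, where $F$ runs over the normalized components of that curve. As $H^1(S,\mathcal{O}_S)=0$, we have ${\rm Pic}(F\times S)={\rm Pic}\,F\oplus{\rm Pic}\,S$, so that
$$Z=z\times S+\sum_i E_i\times D_i,\qquad z\in CH_0(\Sigma),\quad E_i\in CH^1(\Sigma).$$
The coefficients in this expression are given by
$$z=pr_{\Sigma*}(Z\cdot pr_S^*o),\qquad E_i=pr_{\Sigma*}(Z\cdot pr_S^*D_i^\vee).$$
They all vanish, because $pr_S^*o$ and $pr_S^*D_i^\vee$ annihilate both $T_f$ and $T_g$ by Lemma \ref{kill}.
\cqfd

{\bf Proof of Theorem \ref{small}.} For any smooth projective surface $\Sigma$ and any $u\in CH^2(\Sigma\times S)$, put
$$\Phi(u)=p_{123*}(p_{01}^*u\cdot p_{02}^*u\cdot p_{03}^*u)\in CH^4(S^3),$$
where the factors of $\Sigma\times S^3$ are numbered $0,1,2,3$. Take first $\Sigma=S$ and $u=T+N=\Delta_S-S\times o$. Expanding $\prod_{i=1}^3(\Delta_{0i}-o_i)$, and noting that $o_1o_2o_3$ has zero push-forward, we find
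$$\Phi(T+N)=\Delta-\Delta_{12}\,o_3-\Delta_{13}\,o_2-\Delta_{23}\,o_1+o_1o_2+o_1o_3+o_2o_3.$$
We have to show that this cycle is zero.

Every term of $p_{0i}^*N$ is divisible by a divisor class pulled back from the factor $0$. Hence $p_{0i}^*N\cdot p_{0j}^*T=0$ by Lemma \ref{kill}, and $p_{01}^*N\cdot p_{02}^*N\cdot p_{03}^*N=0$ because $\dim S=2$. It follows that $\Phi(T+N)=\Phi(T)$.

Now let $f,g$ be as in Proposition \ref{sign}. The projection formula for $f\times\Id_{S^3}$ gives $\Phi(T_f)=(\deg f)\,\Phi(T)$, and likewise for $g$. Since $\Phi$ is cubic,
$$(\deg g)\,\Phi(T)=\Phi(T_g)=\Phi(-T_f)=-(\deg f)\,\Phi(T).$$
Both degrees are positive, so $\Phi(T)=0$.
\cqfd

\section{Proof of Theorem \ref{main}}\label{secmain}

\subsection{Construction of the decomposition}

We may assume that $B$ is connected. Write $A=R\pi_*\Q$, and view a class in $H^k(\X,\Q)$ as a morphism $\Q[-k]\rightarrow A$. Let
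$$\tr:A\rightarrow R^4\pi_*\Q[-4]=\Q[-4]$$
be the trace morphism. On cohomology it induces integration along the fibers, denoted by $\pi_*$.

Let $\mathcal{H}$ be a relatively ample line bundle, with self-intersection $d$ on the fibers, and put
$$e'=\frac1d\,c_1^{top}(\mathcal{H})^2,\qquad e=e'-\frac12\,\pi^*\pi_*({e'}^2)\in H^4(\X,\Q).$$
By the projection formula,
\begin{equation}\label{iso}
\pi_*e=1,\qquad \pi_*(e^2)=0.
\end{equation}
Define $\epsilon:A\rightarrow\Q$ as cup-product with $e$ followed by the trace. The equalities (\ref{iso}), together with $\pi_*1=0$, say that the composite
$$\Q\oplus\Q[-4]\xrightarrow{\ (1,\,e)\ }A\xrightarrow{\ (\epsilon,\,\tr)\ }\Q\oplus\Q[-4]$$
is the identity. In a triangulated category, a retract is a direct summand. We thus get, over the whole of $B$,
\begin{equation}\label{split}
A=A_0\oplus A_2\oplus A_4,
\end{equation}
where $A_0=\Q$ and $A_4=\Q[-4]$ are embedded by $1$ and $e$, and the projections onto them are $\epsilon$ and $\tr$. These two summands account for $R^0\pi_*\Q$ and $R^4\pi_*\Q$. As the fibers have no odd cohomology, $A_2$ has cohomology in degree $2$ only, and so $A_2=R^2\pi_*\Q[-2]$. Thus (\ref{split}) is a decomposition of the form (\ref{dec}). We denote its projectors by $P_0,P_2,P_4$; in particular $P_4=e\circ\tr$.

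\subsection{Cup-product, diagonal and line bundles}

From now on we replace $B$ by dense Zariski open subsets, and first of all by its smooth locus. By (\ref{div}), the cycle $o_\X=\frac1d\,c_1(\mathcal{H})^2\in CH^2(\X)$ restricts to the class $o$ on every fiber. After removing from $B$ the support of a cycle representing $\pi_*(o_\X^2)\in CH^2(B)$, we have $e=[o_\X]$. By Theorems \ref{small} and \ref{spread}, after shrinking $B$ once more, the relative form of (\ref{bv}) holds in $H^8(\X\times_B\X\times_B\X,\Q)$. We group its terms as follows, where $e_i=p_i^*e$ and the diagonals are relative to $B$:
\begin{equation}\label{rel}
[\Delta]=[\Delta_{12}]\,e_3+e_1\,([\Delta_{23}]-e_2-e_3)+e_2\,([\Delta_{13}]-e_3).
\end{equation}
The open set so obtained is $B^0$.

\medskip

{\bf Proof of (i).} Through the K\"unneth isomorphism $A\otimes A=R(\pi,\pi)_*\Q$, a class $\gamma$ of degree $8$ on $\X\times_B\X\times_B\X$ defines a morphism in the derived category
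$$p_{3*}\circ(\gamma\,\cup)\circ p_{12}^*:A\otimes A\rightarrow A.$$
For $\gamma=[\Delta]$, this morphism is $\mu$. For $i=1,2$, multiplying by $e_i$ and integrating along the $i$-th factor amounts to applying $\epsilon$ to that factor. By the projection formula, (\ref{rel}) therefore reads, term by term,
\begin{equation}\label{mu}
\mu=P_4\circ\mu+\epsilon\otimes(\Id-P_0-P_4)+(\Id-P_4)\otimes\epsilon.
\end{equation}

Let us check that $\mu$ sends $A_i\otimes A_j$ to $A_{i+j}$, where $A_6=A_8=0$. This is clear if $i=0$ or $j=0$, because $A_0$ is embedded by the unit. If $i,j\geq2$, then $\epsilon$ vanishes on $A_i$ and on $A_j$, and (\ref{mu}) reduces to
$$\mu=e\circ\tr\circ\mu\quad{\rm on}\ A_i\otimes A_j.$$
In particular $A_2\otimes A_2$ is sent to $A_4$. On $A_4\otimes A_j=A_j[-4]$, the morphism $\tr\circ\mu$ is by definition the restriction of $\epsilon[-4]$, which is zero. Hence $\mu$ vanishes on $A_4\otimes A_j$ for $j\geq 2$, and by commutativity on $A_j\otimes A_4$.

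Finally, each of the resulting morphisms $A_i\otimes A_j\rightarrow A_{i+j}$ is a morphism between sheaves placed in the same degree. It is thus equal to the map it induces on cohomology sheaves, which is the fiberwise cup-product.
\cqfd

{\bf Proof of (ii).} Put $\delta=[\Delta_{\X/B}]-e_1-e_2$ in $H^4(\X\times_B\X,\Q)=H^4(B,A\otimes A)$. By (\ref{iso}),
$$(\tr\otimes\Id)(\delta)=pr_{2*}\delta=1-1-0=0,\qquad
(\epsilon\otimes\Id)(\delta)=pr_{2*}(e_1\delta)=e-0-e=0.$$
The same holds with the two factors exchanged, so $\delta$ lies in $H^4(B,A_2\otimes A_2)$. The classes $e_1$ and $e_2$ lie in $H^4(B,A_4\otimes A_0)$ and $H^4(B,A_0\otimes A_4)$ respectively. The sum of these three spaces is the summand $H^0(B,R^4(\pi,\pi)_*\Q)$, which therefore contains $[\Delta_{\X/B}]$.
\cqfd

{\bf Proof of (iii).} The decomposition (\ref{split}) gives
$$H^2(\X,\Q)=H^2(B,\Q)\oplus H^0(B,R^2\pi_*\Q),$$
the first projection being induced by $\epsilon$. The first component of $c_1^{top}(\mathcal{L})$ is thus the cohomology class of $\pi_*(o_\X\cdot c_1(\mathcal{L}))\in CH^1(B)$, and it vanishes on the complement of a divisor of $B$.
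\cqfd

\end{document}
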